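# A Short Proof of Stability for the Exponential Quantum Projection Filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability theorem of Gao, Zhang and Petersen for the exponential quantum projection filter is derived from one explicit formula. In the setting of that theorem, the projection removes the Hamiltonian term of the filter and changes nothing else. The weight outside the target state is therefore a finite sum of exponential martingales, and the theorem follows by taking one expectation. The same formula shows that the global convergence hypothesis of the theorem cannot be met in dimension two or more. That hypothesis is then dropped. For every initial state, the stability inequality is shown to hold in mean, and also almost surely with a random constant and an explicit rate. A two-spin example illustrates the results.

## 1 Introduction

A quantum filter converts a measurement record into the conditional state of the monitored system [2], [3]. For an $n$-level system it has $n^2-1$ real components, which makes it costly to run in real time. Projection filters reduce this cost by confining the state to a small parametric family. They were introduced for classical systems by Brigo, Hanzon and LeGland [4] and brought to quantum optics by van Handel and Mabuchi [5].

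Gao, Zhang and Petersen [1] constructed such a filter on an exponential family of unnormalized density operators. Their analysis culminates in an input-to-state stability theorem [1, Theorem 3.4]. Its proof combines an estimate of the projection residual, a Lyapunov operator obtained from Perron–Frobenius theory in [7], variation of constants, and trace and singular value inequalities.

Several later and earlier works are close to the present one. Explicit solutions of nondemolition filters, and the description of the record as a Brownian motion with random drift, appear in the work of Adler, Brody, Brun and Hughston [8] and of Brody and Hughston [9]. Benoist and Pellegrini [6] characterized the nondemolition condition and found the rate of collapse of the exact filter. Ramadan, Amini and Mason [10] solved the nondemolition filter in exponential coordinates and extended the error analysis of [1] to imperfect detectors. The same authors [11] observed that, for angular momentum systems, the populations of the projection filter obey the equation of the exact populations. They proved exponential state reduction with a Lyapunov function.

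The purpose of this paper is to prove [1, Theorem 3.4] without any of the tools of its original proof. The idea is to solve the projected equation instead of estimating its residual. The solution formula is known from the works above, and we derive it again in a few lines. What we add is its use to prove the theorem and to determine what the theorem can say. In particular, the hypothesis of the theorem turns out to be degenerate, so we also prove versions of its inequality that apply to every initial state.

Section 2 defines the two filters. Subsection 3.1 solves them, and Subsection 3.2 proves the stability results. Section 4 gives an example, and Section 5 closes with open questions. Results of [1] are numbered as in its arXiv version, and none of them is used in a proof.

**Notation.** We write $\mathrm i=\sqrt{-1}$, $[A,B]=AB-BA$ and
$$F_B(X)=BX+XB^\dagger .$$
The largest singular value of $X$ is $s_1(X)$, and its trace norm is $\|X\|_1$. The symbol $\circ$ marks a Stratonovich differential.

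## 2 Preliminaries

### 2.1 The Quantum Filter

Let $H=H^\dagger$ and $L$ be the Hamiltonian and the coupling operator on $\mathbb C^n$, and let $\rho_0$ be a density matrix. The Lindblad generator is
$$\mathscr L_{L,H}(X)=\mathrm i[H,X]+L^\dagger XL-\tfrac12(L^\dagger LX+XL^\dagger L),$$
and $\mathscr L^\dagger_{L,H}$ is its adjoint. The unnormalized filter driven by the record $Y$ is the solution of
$$d\bar\rho_t=\mathscr L^\dagger_{L,H}(\bar\rho_t)\,dt+F_L(\bar\rho_t)\,dY(t),\qquad \bar\rho_0=\rho_0, \tag{1}$$
and the conditional state is $\rho_t=\bar\rho_t/\operatorname{Tr}\bar\rho_t$.

We use the standard probabilistic formulation of this model [12]. Under the reference law $\mathrm P'$, with expectation $\hat{\mathbb E}$, the record $Y$ is a Wiener process. The physical law $\mathrm P$, with expectation $\mathbb E$, has density $\operatorname{Tr}\bar\rho_t$ with respect to $\mathrm P'$ on the record up to time $t$. In particular,
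$$\mathbb E\,\rho_t=\hat{\mathbb E}\,\bar\rho_t . \tag{2}$$
Under $\mathrm P$, the innovation $W(t)=Y(t)-\int_0^t\operatorname{Tr}F_L(\rho_s)\,ds$ is a Wiener process, and
$$d\rho_t=\mathscr L^\dagger_{L,H}(\rho_t)\,dt+\big(F_L(\rho_t)-\rho_t\operatorname{Tr}F_L(\rho_t)\big)\,dW(t). \tag{3}$$

Since $F_L$ is linear, the Stratonovich drift of (1) is obtained by subtracting $\frac12F_L(F_L(X))=\frac12F_{L^2}(X)+LXL^\dagger$. Thus (1) is equivalent to
$$d\bar\rho_t=F_C(\bar\rho_t)\,dt+F_L(\bar\rho_t)\circ dY(t),\qquad C=-\mathrm iH-\tfrac12(L+L^\dagger)L. \tag{4}$$

### 2.2 The Exponential Family and the Projection

Given commuting self-adjoint operators $A_1,\dots,A_m$, set
$$\bar\rho_\theta=e^{\frac12\sum_i\theta_iA_i}\,\rho_0\,e^{\frac12\sum_i\theta_iA_i},\qquad \bar\partial_i=\frac{\partial\bar\rho_\theta}{\partial\theta_i}=\tfrac12F_{A_i}(\bar\rho_\theta).$$
The quantum Fisher matrix $G=(g_{ij})$ has entries $g_{ij}=\operatorname{Tr}(\bar\rho_\theta A_iA_j)=\operatorname{Tr}(A_j\bar\partial_i)$. It is assumed invertible, with inverse $(g^{ij})$. The associated projection onto the tangent space is
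$$\Pi_\theta\nu=\sum_{i,j}g^{ij}\operatorname{Tr}(A_j\nu)\,\bar\partial_i .$$
Two properties follow at once: $\Pi_\theta$ fixes every $\bar\partial_i$, and $\Pi_\theta\nu=0$ if $\operatorname{Tr}(A_j\nu)=0$ for all $j$.

The projection filter of [1] is
$$d\bar\rho_{\theta_t}=\Pi_{\theta_t}F_C(\bar\rho_{\theta_t})\,dt+\Pi_{\theta_t}F_L(\bar\rho_{\theta_t})\circ dY(t),\qquad\theta_0=0. \tag{5}$$
Its normalization is $\tilde\rho_t=\bar\rho_{\theta_t}/\operatorname{Tr}\bar\rho_{\theta_t}$.

By the chain rule, the left side of (5) is $\sum_i\bar\partial_i\circ d\theta_i$. By cyclicity of the trace, $\Pi_\theta F_B(\bar\rho_\theta)$ has coordinate vector $G^{-1}\big(\operatorname{Tr}(\bar\rho_\theta(A_jB+B^\dagger A_j))\big)_j$. Taking $B=C$ and $B=L$ gives the coordinate equations of [1, Theorem 3.1].

From now on we adopt the standing assumption and the design under which [1] studies stability.

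**Assumption 2.1.** The operator $L$ is self-adjoint, and $A_1,\dots,A_m$ are the spectral projections of its distinct nonzero eigenvalues $\lambda_1,\dots,\lambda_m$.

Then $G$ is diagonal, with entries $e^{\theta_i}\operatorname{Tr}(\rho_0A_i)$. If $\operatorname{Tr}(\rho_0A_i)=0$, then $A_i\rho_0=0$, so $\bar\partial_i=0$ and $\theta_i$ has no effect on $\bar\rho_\theta$. Such a coordinate is left out of $G$ and $\Pi_\theta$ and may be given any value. With this convention the filter is defined for every $\rho_0$.

## 3 The Projection Filter: Solution and Stability

### 3.1 Solution of the Filter Equations

**Theorem 3.1.** Suppose $[H,L]=0$, and let $M_t=e^{LY(t)-L^2t}$. Then
$$\bar\rho_{\theta_t}=M_t\rho_0M_t,\qquad \bar\rho_t=e^{-\mathrm iHt}\,\bar\rho_{\theta_t}\,e^{\mathrm iHt}. \tag{6}$$

*Proof.* Here $C=-\mathrm iH-L^2$. The vectors
$$F_L(\bar\rho_\theta)=2\sum_i\lambda_i\bar\partial_i,\qquad F_{L^2}(\bar\rho_\theta)=2\sum_i\lambda_i^2\bar\partial_i \tag{7}$$
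are fixed by $\Pi_\theta$. The remaining vector $-\mathrm i[H,\bar\rho_\theta]$ is sent to zero, because each $A_j$ is a polynomial in $L$ and so
$$\operatorname{Tr}(A_j[H,\bar\rho_\theta])=\operatorname{Tr}([A_j,H]\bar\rho_\theta)=0.$$
Hence (5) reads $d\theta_i=-2\lambda_i^2\,dt+2\lambda_i\,dY$. This gives $\frac12\sum_i\theta_i(t)A_i=LY(t)-L^2t$, which is the first formula.

Next, $N_t=e^{-\mathrm iHt}M_t=e^{Ct+LY(t)}$ satisfies $dN_t=CN_t\,dt+LN_t\circ dY$. So $N_t\rho_0N_t^\dagger$ is the unique solution of the linear equation (4). $\square$

**Remark 3.1.** The identities (7) hold for every $H$. They say that the two correction residuals of [1] vanish, and that only the Hamiltonian term can add to $d\theta_i=-2\lambda_i^2dt+2\lambda_i\,dY$. This is [1, Theorem 3.2].

### 3.2 Stability

We first recall the definitions used in [1].

**Definition 3.1.** The filter (3) is *nondemolition* if there is an orthonormal basis $\psi_0,\dots,\psi_{n-1}$ such that the filter, once in a state $|\psi_a\rangle\langle\psi_a|$, stays there. Put $\bar P_S=|\psi_0\rangle\langle\psi_0|$ and $\bar P_R=I-\bar P_S$. The filter is *strongly globally asymptotically stable* (SGAS) if it is nondemolition and, for every $\rho_0$,
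$$\lim_{t\to\infty}\|\rho_t-\bar P_S\rho_t\bar P_S\|=0\qquad\mathrm P\text{-a.s.} \tag{8}$$

Let $L_R$ and $H_R$ be the compressions of $L$ and $H$ to the range $\mathcal H_R$ of $\bar P_R$. Define
$$\Delta_0=\min\{-\operatorname{Re}z: z\in\operatorname{Spec}\mathscr L_{L_R,H_R}\},\qquad X_0=-\mathrm i[H,\rho_0],\qquad V(t)=\operatorname{Tr}(\bar P_R\bar\rho_{\theta_t}).$$
With $\gamma=\Delta_0-\epsilon$ and an operator $K_R$ on $\mathcal H_R$, the stability inequality of [1] is
$$V(t)\le\operatorname{Tr}(K_R)\Big(V(0)\,e^{-\gamma t}+s_1(X_0)\int_0^te^{-\gamma s}\,ds\Big). \tag{9}$$

The following fact is due to Benoist and Pellegrini [6].

**Lemma 3.1.** If the filter is nondemolition, each $\psi_a$ is an eigenvector of both $L$ and $H$.

*Proof.* The state $Q=|\psi_a\rangle\langle\psi_a|$ is a constant solution of (3), so both coefficients of (3) vanish at $Q$. Applying the diffusion coefficient to $\psi_a$ gives $L\psi_a=\langle\psi_a|L|\psi_a\rangle\psi_a$. The drift then reduces to $-\mathrm i[H,Q]$, so $[H,Q]=0$. $\square$

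Write $L\psi_a=\ell_a\psi_a$, $p_a=\langle\psi_a|\rho_0|\psi_a\rangle$ and
$$Z_\ell(t)=e^{2\ell Y(t)-2\ell^2t}.$$
Since $Y(t)$ is centered Gaussian with variance $t$ under $\mathrm P'$, we have $\hat{\mathbb E}Z_\ell(t)=1$. We can now prove the main result.

**Theorem 3.2** ([1, Theorem 3.4]). If the filter is SGAS, then for every $\epsilon$ with $0<\epsilon<\Delta_0$ there is $K_R>I$ such that (9) holds almost surely.

More strongly, suppose only that the filter is nondemolition and that (8) holds for the given $\rho_0$. Then $V\equiv0$, so (9) holds for every $K_R>I$ and every real $\gamma$.

*Proof.* By Lemma 3.1, $H$ and $L$ are diagonal in the basis $(\psi_a)$, so Theorem 3.1 applies. The diagonal entries of (6) are
$$\langle\psi_a|\bar\rho_{\theta_t}|\psi_a\rangle=\langle\psi_a|\bar\rho_t|\psi_a\rangle=p_aZ_{\ell_a}(t). \tag{10}$$
Summing over $a\ge1$ and using (2), we obtain
$$V(t)=\sum_{a\ge1}p_aZ_{\ell_a}(t),\qquad \mathbb E\operatorname{Tr}(\bar P_R\rho_t)=\hat{\mathbb E}V(t)=V(0). \tag{11}$$
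The quantity $\operatorname{Tr}(\bar P_R\rho_t)=\operatorname{Tr}(\rho_t-\bar P_S\rho_t\bar P_S)$ lies in $[0,1]$ and tends to zero by (8). Bounded convergence gives $V(0)=0$. Thus $p_a=0$ for all $a\ge1$, and $V\equiv0$ by (11). The right side of (9) is nonnegative. $\square$

**Remark 3.2.** The proof shows that (8) forces $\rho_0=\bar P_S$. Hence no filter with $n\ge2$ is SGAS. Likewise, $\mathscr L_{L_R,H_R}(I)=0$ gives $\Delta_0\le0$, so no $\epsilon$ satisfies $0<\epsilon<\Delta_0$. In [7], a positive spectral abscissa comes from the off-diagonal block of $L$, and Lemma 3.1 makes that block zero. The theorem of [1] is therefore true but has no nontrivial instance.

Formulas (10) and (11) use only the nondemolition condition. They also yield the following result, which assumes no convergence and allows any $\epsilon>0$. For real $c$, put
$$\Delta(c)=2\min_{a\ge1}(\ell_a-c)^2 .$$

**Theorem 3.3.** Let the filter be nondemolition, with $n\ge2$. Let $\rho_0$ be any density matrix, and let $\epsilon>0$.

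(a) For every $K_R>I$, inequality (9) holds with $\hat{\mathbb E}V(t)$ on its left side, even without the term $s_1(X_0)$.

(b) $\mathrm P'$-almost surely there is a finite $\kappa\ge1$ such that
$$V(t)\le\kappa\,V(0)\,e^{-(\Delta(0)-\epsilon)t}\qquad\text{for all }t\ge0.$$
Since $\Delta(0)\ge0\ge\Delta_0$, inequality (9) holds with the random operator $K_R=2\kappa I$.

(c) Suppose $p_0>0$, and let $\mathcal C$ be the event that $\rho_t\to\bar P_S$. Then $\mathrm P$-almost surely on $\mathcal C$ there is a finite $\kappa$ such that
$$\operatorname{Tr}(\bar P_R\tilde\rho_t)\le\frac{\kappa}{p_0}\,V(0)\,e^{-(\Delta(\ell_0)-\epsilon)t}\qquad\text{for all }t\ge0.$$
If $\ell_0$ is a simple eigenvalue of $L$, then $\Delta(\ell_0)>0$ and $\mathrm P(\mathcal C)=p_0$.

*Proof.* Part (a) follows from $\hat{\mathbb E}V(t)=V(0)$, because $\gamma<0$ and $\operatorname{Tr}K_R>1$.

For (b) and (c), take a continuous record with $Y(t)/t\to2c$. Then
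$$\frac1t\log\frac{Z_\ell(t)}{Z_c(t)}=2(\ell-c)\frac{Y(t)}t-2(\ell^2-c^2)\longrightarrow-2(\ell-c)^2. \tag{12}$$
So the continuous function $e^{(\Delta(c)-\epsilon)t}\max_{a\ge1}Z_{\ell_a}(t)/Z_c(t)$ starts at $1$ and tends to $0$. Let $\kappa$ be its maximum. By (11),
$$V(t)\le\kappa\,V(0)\,Z_c(t)\,e^{-(\Delta(c)-\epsilon)t}. \tag{13}$$

Under $\mathrm P'$ we have $Y(t)/t\to0$ almost surely, and $Z_0\equiv1$. This proves (b).

Under $\mathrm P$ we have $Y(t)=W(t)+2\int_0^t\operatorname{Tr}(L\rho_s)\,ds$, so $Y(t)/t\to2\ell_0$ almost surely on $\mathcal C$. Dividing (13), with $c=\ell_0$, by $\operatorname{Tr}\bar\rho_{\theta_t}\ge p_0Z_{\ell_0}(t)$ gives the bound in (c).

Finally, let $\ell_0$ be simple. By (10), $\operatorname{Tr}(\bar P_R\rho_t)=\operatorname{Tr}(\bar P_R\tilde\rho_t)$. The bound just proved, with $\epsilon<\Delta(\ell_0)$, shows that $\rho_t\to\bar P_S$ whenever $Y(t)/t\to2\ell_0$. So $\mathcal C$ agrees with the latter event up to a null set. The density of $\mathrm P$ is $\sum_ap_aZ_{\ell_a}(t)$. By the Cameron–Martin formula, $\mathrm P$ is the mixture, with weights $p_a$, of the laws of Brownian motions with drifts $2\ell_a$. Hence $\mathrm P(\mathcal C)=p_0$. $\square$

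**Remark 3.3.** The constant in (b) has to be random. If $p_a\ell_a\ne0$ for some $a\ge1$, then $V(t)\ge p_aZ_{\ell_a}(t)$ exceeds any given level with positive probability, at each $t>0$ and under both laws. The deterministic estimate reached by the argument in [1] is a bound on $\hat{\mathbb E}V(t)$, which is part (a). When all $p_a$ are positive, (12) shows that the rates $\Delta(0)$ and $\Delta(\ell_0)$ cannot be increased. The second rate agrees with that of the exact filter [6].

## 4 Example: Two Spins under Dispersive Measurement

Take the collective spin $L=J_z=\operatorname{Diag}(1,0,0,-1)$ and $H=uJ_z$ with $u$ constant. Let $\rho_0=\frac18\operatorname{Diag}(3,3,1,1)$, and let $\psi_0$ be the first basis vector. Formula (10) gives
$$V(t)=\frac{4+Z_{-1}(t)}8,\qquad\operatorname{Tr}(\bar P_R\tilde\rho_t)=\frac{4+Z_{-1}(t)}{3Z_1(t)+4+Z_{-1}(t)} .$$
Here $\hat{\mathbb E}V(t)=5/8$ at all times, and the filter is not SGAS. By Theorem 3.3(c), the exact filter reaches $\psi_0$ in the limit with probability $3/8$. On that event the projection filter does so too, and $\operatorname{Tr}(\bar P_R\tilde\rho_t)$ decays at the exponential rate $\Delta(1)=2$.

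Two spins also show that the residual estimate in [1, Theorem 3.3], which our proof avoids, needs a different norm. When $[H,L]=0$, the prediction residual is
$$\mathfrak P(t)=-\mathrm i[H,\bar\rho_{\theta_t}]=M_tX_0M_t ,$$
and the estimate asserts that $\hat{\mathbb E}\sqrt{\operatorname{Tr}\mathfrak P(t)^2}\le\sqrt{\operatorname{Tr}X_0^2}$. In terms of Pauli matrices, choose
$$L=\sigma_z\otimes I,\qquad H=I\otimes\sigma_z,\qquad \rho_0=\tfrac14I\otimes(I+\sigma_x).$$
Then $X_0=\frac12I\otimes\sigma_y$ and $\operatorname{Tr}X_0^2=1$. For $t>0$, however,
$$\hat{\mathbb E}\sqrt{\operatorname{Tr}\mathfrak P(t)^2}=\hat{\mathbb E}\sqrt{\frac{Z_1(t)^2+Z_{-1}(t)^2}2}>\hat{\mathbb E}\,\frac{Z_1(t)+Z_{-1}(t)}2=1 .$$

The estimate does hold in trace norm whenever $[H,L]=0$. Splitting $X_0$ into its positive and negative parts gives $\|\mathfrak P(t)\|_1\le\operatorname{Tr}(M_t^2|X_0|)$. Since $\hat{\mathbb E}M_t^2=I$, it follows that $\hat{\mathbb E}\|\mathfrak P(t)\|_1\le\|X_0\|_1$.

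## 5 Conclusions

Under a nondemolition measurement, the exponential projection filter is the exact filter seen in the frame rotating with the Hamiltonian. Its populations are therefore explicit exponential martingales. This gives the stability theorem of [1] in a few lines, together with mean and pathwise versions for arbitrary initial states. Two questions lie outside the reach of this formula:

- For a coupling operator that is not self-adjoint, a pure state can be globally attractive [7]. Which exponential families preserve this property?
- When $[H,L]\ne0$, how far can the projection filter drift from the exact filter over long times?
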